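\documentclass[secnumarabic,amssymb,amsmath,nobibnotes,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal bounds on gravitational reheating in quintessential inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that, for any non-negative potential leading from inflation to kination, the number density of gravitationally produced, conformally coupled scalars of mass $m$ is at most $m^2H/(24\sqrt3\pi^2)$. The bound is non-perturbative, and it is saturated when $m$ is small compared with the Hubble rate at the transition. For decreasing potentials the optimal bound at large mass is also found. These particles cannot reheat the universe above $1.55\times10^{-2}\,m^{3/2}M_{pl}^{-1/2}$, nor, for decreasing potentials allowed by the present limit on tensor modes, above $5\times10^{9}$ GeV.
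\end{abstract}

\maketitle

\section{Introduction}

In quintessential inflation \cite{Spokoiny,pv} one scalar field accounts for both periods of accelerated expansion. The field does not oscillate when inflation ends, but enters a kination regime, and the hot universe must have some other origin. The most economical one is gravitational particle production \cite{ford,kl}. Massless particles are accompanied by too many gravitons \cite{pv,ft}, and the graviton constraint remains central for current models \cite{jak,klsy}. Massive particles which decay late can avoid it.

In \cite{he}, de Haro and Elizalde studied this mechanism for a double-well potential matched to a cosmological constant. From a WKB calculation they estimated that conformally coupled particles with $m\sim10^{12}$ GeV reheat the universe to about $30$ MeV. Their potential predicts a tensor to scalar ratio $r>0.1$, which is now excluded \cite{bk}, and later work has dealt with other backgrounds \cite{hyp}. Lankinen and Vilja \cite{lv} solved a pure stiff universe with Airy functions. Hashiba and Yokoyama \cite{hy} fitted numerical results for two interpolations between de Sitter space and kination. De Haro and Arest\'e Sal\'o \cite{ha} obtained a general formula by approximating the squared frequency with a parabola, and found temperatures up to $5\times10^7$ GeV. Most recently, Nikandish, Rostam Zadeh and Riazi \cite{nrr} looked numerically for the highest temperature in a family of transitions, allowing also for non-conformal coupling. Each of these results depends on a chosen background or on an approximation whose error is not controlled.

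Here we determine the largest production that any potential can give. We prove that, if $V\ge0$, the number density of produced particles during kination and the reheating temperature satisfy
\begin{equation}\label{intro}
n_\chi\le\frac{m^2H}{24\sqrt3\,\pi^2},\qquad
T_R\le\left(\frac{5}{864\pi^6g_*}\right)^{1/4}\frac{m^{3/2}}{M_{pl}^{1/2}},
\end{equation}
where $g_*$ counts the relativistic degrees of freedom. Neither constant can be lowered. In fact, every model in which kination starts at $H=H_E$ reaches the first bound with a relative error of at most $8.6(m/H_E)^{4/3}$. For potentials which decrease from a plateau with Hubble rate $H_I$, we prove that the largest value of $mn_\chi/(H_I^3H)$ tends to $9/(4096\pi)$ at large mass and is below $5.4\times10^{-3}$ for all masses. It follows from (\ref{intro}) that the small-mass laws $T_R\propto m$ of \cite{hy} and $T_R\propto m^{5/4}$ of \cite{ha} cannot hold as $m\to0$ for any non-negative potential.

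The closest rigorous result is Visser's \cite{visser}: among monotonic frequencies with given finite limits, a sudden step creates the most particles. It gives nothing here, because the frequency grows without bound. We prove its counterpart one derivative higher: among convex squared frequencies with given initial value and final slope, a single corner creates the most particles.

The class of backgrounds is defined in Sect.~2, and Sect.~3 collects the properties of the vacuum modes that we need. The main bound and its optimality are proved in Sect.~4, and large masses are treated in Sect.~5. In Sect.~6 we obtain the reheating temperature and compare it with earlier estimates. Sect.~7 deals with the constraints coming from the later evolution.

We set $\hbar=c=k_B=1$, and $M_{pl}\cong2.435\times10^{18}$ GeV is the reduced Planck mass.

\section{The model}

Consider a flat expanding universe driven by a canonical scalar field $\varphi$, with a potential that is piecewise smooth along the trajectory. A prime denotes the derivative with respect to conformal time $\tau$. The Friedmann equations give $3H^2+\dot H=V/M_{pl}^2$, and therefore
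\begin{equation}\label{convex}
(a^2)'=2a^3H,\qquad (a^2)''=\frac{2a^4V}{M_{pl}^2}.
\end{equation}
We make three assumptions:
\begin{enumerate}
\item[(i)] $V\ge0$. By (\ref{convex}), this says exactly that $a^2$ is a convex function of $\tau$.
\item[(ii)] $a\to0$ as $\tau\to-\infty$, as happens when the universe starts by inflating.
\item[(iii)] The universe ends in kination, that is, $a^3H$ tends to a finite limit $A$ as $\tau\to+\infty$.
\end{enumerate}
In (iii) we follow the usual practice \cite{hy,ha} of neglecting dark energy and back-reaction while the particles are being produced.

The model of \cite{he} belongs to this class. Without the cosmological constant its background is
\begin{equation}\label{dw}
H=\frac{H_E}{2}\left(1+e^{-6H_Et}\right)\quad(t<0),\qquad H=\frac{H_E}{1+3H_Et}\quad(t>0),
\end{equation}
with $H_E=4\bar\lambda^2M_{pl}/\sqrt3\cong5.6\times10^{10}$ GeV for the coupling $\bar\lambda=10^{-4}$. Here $V=\frac34M_{pl}^2H_E^2(e^{-6H_Et}-1)^2$ for $t<0$, and $V=0$ afterwards.

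The rescaled modes of a free, real, conformally coupled field obey
\begin{equation}\label{kg}
\chi_k''+q(\tau)\chi_k=0,\qquad q=k^2+m^2a^2 .
\end{equation}
Thus $q$ is convex, it tends to $k^2$ in the past, and its slope increases from $0$ to
\begin{equation}
s\equiv2m^2A .
\end{equation}
Let $\beta_k$ be the Bogoliubov coefficient between the initial and final vacua. During kination $n_\chi$ and $H$ both scale as $a^{-3}$, so the production is measured by the constant
\begin{equation}\label{Xi}
\Xi\equiv\frac{mn_\chi}{H}=\frac{m}{2\pi^2A}\int_0^\infty k^2|\beta_k|^2dk .
\end{equation}

\section{The vacuum modes}

We use the well-known description of a parametric oscillator as a motion in the hyperbolic plane (see \cite{ms} for a geometric approach of this kind). For a mode with $\chi\bar\chi'-\bar\chi\chi'=i$, the function $z=-\chi'/\chi$ satisfies
\begin{equation}\label{riccati}
z'=q+z^2,\qquad \im z=\frac1{2|\chi|^2}>0 .
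\end{equation}
The flow of (\ref{riccati}) consists of real M\"obius maps, which are isometries of the metric $|dz|/\im z$. Hence the distance between two solutions is constant. The vacua $z_{in}$ and $z_{out}$ are the solutions whose distance to $i\sqrt q$ tends to zero as $\tau\to-\infty$ and $\tau\to+\infty$, respectively. Their existence is checked below. Since $|\beta_k|$ is the modulus of the Wronskian of the two modes,
\begin{equation}\label{beta}
|\beta_k|^2=\frac{|z_{in}-z_{out}|^2}{4\im z_{in}\im z_{out}}=\sinh^2\frac d2,\qquad d=d[q]\equiv\dist(z_{in},z_{out}).
\end{equation}

Let $w(\tau)$ be any curve in the upper half-plane. If each point $w(\tau)$ is carried by the flow to a fixed time, the resulting curve has speed $|w'-q-w^2|/\im w$. So the solutions $z_1,z_2$ with $z_j(\tau_j)=w(\tau_j)$ satisfy
\begin{equation}\label{comp}
\dist(z_1,z_2)\le\int_{\tau_1}^{\tau_2}\frac{|dw-(q+w^2)d\tau|}{\im w},
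\end{equation}
where a jump of $w$ is counted with its hyperbolic length. This is a geometric form of the inequalities in \cite{visser,bv}.

When $q$ is linear with slope $p>0$, the final vacuum is proportional to $v(x)=\sqrt{\pi/2}\,[{\rm Ai}(-x)+i{\rm Bi}(-x)]$, with $x=q/p^{2/3}$ \cite{lv,hy}. Define
\begin{equation}\label{G}
G_j(x)=\frac1{\sqrt\pi}\int_0^\infty u^{j-1/2}e^{-xu-u^3/12}du,\qquad \frac{dG_j}{dx}=-G_{j+1}.
\end{equation}
A classical identity \cite{dlmf} states that $G_0=\pi[{\rm Ai}^2(-x)+{\rm Bi}^2(-x)]=2|v|^2$. Integration by parts, the Cauchy--Schwarz inequality and $e^{-u^3/12}\le1$ give, in this order,
\begin{equation}\label{rec}
(4j+2)G_j=4xG_{j+1}+G_{j+3},\qquad G_{j+1}^2<G_jG_{j+2},\qquad G_j\le\frac{\Gamma(j+\frac12)}{\sqrt\pi\,x^{j+1/2}} .
\end{equation}
The last relation becomes an equality as $x\to\infty$, with relative error $O(x^{-3})$. Differentiating $G_0=2|v|^2$ twice, we find for $\zeta=-v_x/v$
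\begin{equation}\label{zeta}
\zeta=\frac{G_1/2+i}{G_0},\qquad|\zeta|^2=\frac{G_2/2+xG_0}{G_0},\qquad\mbox{whence}\qquad 2G_0G_2+4xG_0^2-G_1^2=4 .
\end{equation}
The kination vacuum is then the point
\begin{equation}\label{Z}
Z(q,p)=p^{1/3}\zeta(q/p^{2/3}),\qquad p\,\partial_qZ=q+Z^2,
\end{equation}
which extends continuously to $Z(q,0)=i\sqrt q$. We need two properties of it.

The first concerns its distance to $i\sqrt q$. By scaling, this is a function $D(y)$ of $y=p/q^{3/2}=x^{-3/2}$ alone, with $D(0)=0$. From (\ref{zeta}),
\begin{equation}\label{D}
\cosh D=\frac{|\zeta|^2+x}{2\sqrt x\,\im\zeta}=\frac{G_2+4xG_0}{4\sqrt x},\qquad
\sinh D=\frac{\sqrt{G_2^2+4xG_1^2}}{4\sqrt x}.
\end{equation}
By (\ref{rec}), the derivative of $G_2+4xG_0$ is $2G_0$. Therefore $x\frac{d}{dx}\cosh D=-G_2/(8\sqrt x)$, and
\begin{equation}\label{F}
F(y)\equiv y\frac{dD}{dy}=\frac13\left(1+4x\frac{G_1^2}{G_2^2}\right)^{-1/2}.
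\end{equation}
The ratio $G_1/G_2$ has derivative $(G_1G_3-G_2^2)/G_2^2>0$. We conclude that {\it both $D$ and $F$ are strictly increasing functions of $y$.}

The second property is the bound
\begin{equation}\label{speed}
\frac{|\partial_pZ|}{\im Z}\le\frac1{4q^{3/2}} .
\end{equation}
To prove it, use the coordinates $(X_1,X_2,X_3)=(1,\re z,|z|^2)/\im z$, in which the squared line element is $dX_2^2-dX_1dX_3$. For $Z$ they are $\big(p^{-1/3}G_0,\;G_1/2,\;p^{1/3}(G_2/2+xG_0)\big)$. By (\ref{rec}) with $j=0$,
\begin{equation}
p\,\partial_p(X_1,X_2,X_3)=\frac16\left(-p^{-1/3}G_3,\;2xG_2,\;p^{1/3}(G_2+xG_3)\right).
\end{equation}
Using now $4xG_2=6G_1-G_4$ and $6xG_1+G_3=3G_0-G_3/2$, we get
\begin{equation}
36\,\frac{|p\,\partial_pZ|^2}{(\im Z)^2}=4x^2G_2^2+G_2G_3+xG_3^2
=G_2(6xG_1+G_3)-x(G_2G_4-G_3^2)\le3G_0G_2\le\frac9{4x^3},
\end{equation}
which is (\ref{speed}).

Finally, take $w=Z(q,q')$ in (\ref{comp}). By (\ref{Z}) and (\ref{speed}) the integrand is at most $dq'/(4q^{3/2})$, which is integrable on the whole line. The solutions through $w(\tau)$ therefore converge as $\tau\to\mp\infty$. Since $q'/q^{3/2}\to0$ at both ends, the limits are $z_{in}$ and $z_{out}$. The same argument gives
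\begin{equation}\label{tails}
\dist\big(z_{in}(\tau),Z(q,q')\big)\le\frac{q'(\tau)}{4k^3},\qquad
\dist\big(z_{out}(\tau),Z(q,q')\big)\le\frac{s}{4q^{3/2}(\tau)},\qquad d\le\frac s{4k^3}.
\end{equation}
All this remains true when $q$ has corners.

\section{Particle production}

We now prove our main result: {\it for every background satisfying (i)--(iii), and for all $m>0$ and $k>0$,}
\begin{equation}\label{main}
d[q]\le D(s/k^3).
\end{equation}

We start with convex polygons,
\begin{equation}
q(\tau)=k^2+\sum_{j=1}^nc_j(\tau-\tau_j)_+,\qquad c_j\ge0,\qquad\sum_jc_j=s,\qquad0=\tau_1\le\dots\le\tau_n,
\end{equation}
where $u_+=\max(u,0)$. In this case $z_{in}(0)=ik$, and
\begin{equation}\label{dpoly}
d=\dist\big(z_{in}(\tau_n),Z(q(\tau_n),s)\big)
\end{equation}
is continuous in the parameters. For $n=1$, (\ref{main}) is an equality. Let $n\ge2$, and assume (\ref{main}) for fewer than $n$ corners and all $k$. Fix $k$ and $S>0$, and let $\Delta$ be the supremum of $d-D(s/k^3)$ over the polygons above with $s\le S$. It is finite by (\ref{tails}). We suppose that $\Delta>0$ and derive a contradiction.

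First, the supremum is attained. If not, some gap $\tau_{j+1}-\tau_j$ tends to infinity along a maximizing sequence. Let $p$ be the slope in that gap and $Q=q(\tau_{j+1})$. At time $\tau_{j+1}$, apply the triangle inequality to the points $z_{in}$, $Z(Q,p)$, $i\sqrt Q$ and $z_{out}$. This gives
\begin{equation}
d\le D(p/k^3)+D(p/Q^{3/2})+D(s/Q^{3/2}).
\end{equation}
The first term comes from the induction hypothesis for the first $j$ corners. The third comes from the induction hypothesis for the polygon equal to $Q$ before $\tau_{j+1}$ and to $q$ afterwards, which has $n-j$ corners. Since $Q\ge k^2+p(\tau_{j+1}-\tau_j)$, there is a subsequence along which either $p\to0$ or $Q\to\infty$. In both cases $\limsup\,[d-D(s/k^3)]\le0$, contrary to $\Delta>0$.

Consider then a maximizing polygon. By the induction hypothesis its corners are distinct and all $c_j>0$. From now on let $p=s-c_n$ and $Q=q(\tau_n)$, so that $0<p<s$ and $Q>k^2$. Write $z=z_{in}(\tau_n)$ and $Z=Z(Q,s)$. Since $d>0$, the function (\ref{dpoly}) is differentiable in $\tau_n$ and $c_n$.

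We first vary $\tau_n$. The vector field $K(w)=Q+w^2$ generates the hyperbolic rotations about $i\sqrt Q$. By (\ref{riccati}) and (\ref{Z}), the point $z$ moves with velocity $K(z)$ and the point $Z$ with velocity $(p/s)K(Z)$. Rotating both points together does not change their distance. At the maximum we must therefore have
\begin{equation}
0=\frac{\partial d}{\partial\tau_n}=\left(\frac ps-1\right)\big\langle\nabla_Z\dist(z,Z),K(Z)\big\rangle ,
\end{equation}
where the gradient and the scalar product are the hyperbolic ones. Note that $K(Z)\ne0$, because $\re Z>0$. The gradient $\nabla_Z\dist(i\sqrt Q,Z)$ is also orthogonal to $K(Z)$. Both gradients are unit vectors in a plane, so they agree up to a sign.

We now vary $c_n$, which changes $s$ and leaves $z$ and $Q$ fixed. By what we have just shown,
\begin{equation}
\frac{\partial}{\partial c_n}\left[d-D(s/k^3)\right]=\frac1s\left[\pm F(s/Q^{3/2})-F(s/k^3)\right]<0,
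\end{equation}
since $F$ is positive and strictly increasing, and $Q>k^2$. A slightly smaller $c_n$ thus gives a value larger than $\Delta$. This contradiction proves (\ref{main}) for polygons.

For a general background, fix $L$ and a mesh of $[-L,L]$ containing the endpoints. Let $\hat q$ be the maximum of $k^2$ and the tangent lines to $q$ at the mesh points. This convex polygon has the same value and slope as $q$ at $\pm L$, and its final slope is at most $s$. As the mesh is refined, $\hat q\to q$ uniformly on $[-L,L]$, and the corresponding flows converge. Applying (\ref{tails}) to both functions, we obtain
\begin{equation}
d[q]\le D(s/k^3)+\frac{q'(-L)}{2k^3}+\frac{s}{2q^{3/2}(L)} .
\end{equation}
Letting $L\to\infty$ completes the proof of (\ref{main}).

\vspace{0.25cm}

The bound can be integrated in closed form. By (\ref{D}), $8\sqrt x\sinh^2(D/2)=G_2+4xG_0-4\sqrt x$. This function vanishes at infinity and has derivative $2(G_0-x^{-1/2})$. Integrating back with (\ref{G}), we can write (\ref{main}) as
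\begin{equation}\label{spectrum}
|\beta_k|^2\le\frac1{4\sqrt{\pi x}}\int_0^\infty u^{-3/2}e^{-xu}\left(1-e^{-u^3/12}\right)du,\qquad x=\frac{k^2}{s^{2/3}} .
\end{equation}
Since $k^2dk=\frac s2\sqrt x\,dx$, it follows that
\begin{equation}
\int_0^\infty k^2|\beta_k|^2dk\le\frac s{8\sqrt\pi}\int_0^\infty u^{-5/2}\left(1-e^{-u^3/12}\right)du=\frac s{24\sqrt3},
\end{equation}
that is,
\begin{equation}\label{upper}
\Xi\le\Xi_0\equiv\frac{m^3}{24\sqrt3\,\pi^2}\cong2.44\times10^{-3}\,m^3 .
\end{equation}

To see that this is optimal, suppose that $a^2$ has an asymptote $2A(\tau-\tau_0)$ and that
\begin{equation}
I\equiv\int_{-\infty}^\infty\left[a^2-2A(\tau-\tau_0)_+\right]d\tau
\end{equation}
is finite. The integrand is non-negative by convexity. Let $\tilde z$ be the initial vacuum for $\tilde q=k^2+s(\tau-\tau_0)_+$. Inequality (\ref{comp}) for $\tilde q$, with $w=i\sqrt{\tilde q}$, gives $\dist(\tilde z,i\sqrt{\tilde q})\le\ln(\sqrt{\tilde q}/k)$, and hence $\im\tilde z\ge k$. Inequality (\ref{comp}) for $q$, with $w=\tilde z$, then gives $\dist(z_{in},\tilde z)\le m^2I/k$ at all times. Since $q/\tilde q\to1$ in the future,
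\begin{equation}\label{dlower}
d\ge D(s/k^3)-\frac{m^2I}k,\qquad\mbox{and so}\qquad|\beta_k|^2\ge\sinh^2\frac D2-\frac{m^2I}{2k}\sinh D,
\end{equation}
where we used the convexity of $\cosh$. From (\ref{D}) and (\ref{G}),
\begin{equation}
\int_0^\infty\sinh D\,dx\le\int_0^\infty\left(\frac{G_2}{4\sqrt x}+\frac{G_1}2\right)dx
=\frac{\Gamma(2/3)}{12^{1/3}}+\frac{12^{1/6}\Gamma(1/6)}{6\sqrt\pi}<1.384 .
\end{equation}
Integrating (\ref{dlower}) over the modes, we arrive at
\begin{equation}\label{lower}
\frac{\Xi}{\Xi_0}\ge1-1.384\times6\sqrt3\,\frac{m^2I}{s^{1/3}}\ge1-11.42\,\frac{m^{4/3}I}{A^{1/3}} .
\end{equation}

If $V$ vanishes from the time when $a=a_E$ and $H=H_E$, then $A=a_E^3H_E$. Moreover, $H$ never increases, so that
\begin{equation}
I=\int_0^{a_E}\frac{da}H-\frac{a_E}{4H_E}\le\frac{3a_E}{4H_E}.
\end{equation}
{\it For all such models, whatever the shape of the potential,}
\begin{equation}\label{twosided}
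1-8.6\left(\frac m{H_E}\right)^{4/3}\le\frac\Xi{\Xi_0}\le1 .
\end{equation}
At fixed $x$ the term $m^2I/k$ in (\ref{dlower}) also vanishes as $m/H_E\to0$. Hence (\ref{spectrum}) is optimal for each mode separately.

It has long been known that, in a power-law universe, conformally coupled particles appear when $H\sim m$, with density of order $m^3$ \cite{mms}. The Airy-function form of the limiting spectrum is, up to normalization, the one in \cite{lv}. What (\ref{main}) and (\ref{twosided}) add is that no inflationary history can exceed this spectrum, together with the rate at which it is approached.

\section{Heavy particles}

When $m$ exceeds the inflationary Hubble rate, (\ref{upper}) is still true but is far from saturated. In this section we assume in addition that $U\equiv V/(3M_{pl}^2)$ never increases, and that it starts from a finite value $H_I^2$. We write
\begin{equation}
h=\frac{H_I}m,\qquad f(a)=\frac{m^2a^2}{k^2+m^2a^2},\qquad a_I=\left(\frac A{H_I}\right)^{1/3},\qquad f_I=f(a_I).
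\end{equation}

Since $U$ decreases to zero, there is a probability measure $\nu$ with $U(a)=H_I^2\,\nu((a,\infty))$. Equation (\ref{convex}) is equivalent to $d(a^6H^2)=6a^5U\,da$, and so
\begin{equation}\label{steps}
H^2=H_I^2\int\min\left(1,\frac{b^6}{a^6}\right)d\nu(b),\qquad\int b^6d\nu(b)=a_I^6 .
\end{equation}
As a function of $a^6$, $f^2$ is concave, because its derivative is a positive multiple of $a^{-2}(k^2+m^2a^2)^{-3}$. Jensen's inequality gives
\begin{equation}\label{jensen}
\int f^2(b)\,d\nu(b)\le f_I^2 .
\end{equation}

In the time $\theta=\int\sqrt q\,d\tau$, the function $q^{1/4}\chi_k$ is an oscillator with squared frequency $1+\delta$, where
\begin{equation}
\delta=\frac{5q'^2}{16q^3}-\frac{q''}{4q^2}=\frac{5f^3H^2-6f^2U}{4m^2}.
\end{equation}
This change of variables acts on $z$ by the isometry $z\mapsto z/\sqrt q-q'/(4q^{3/2})$. Thus $d$ is unchanged, and each vacuum tends to $i$ at its own end, where $\delta\to0$. By (\ref{steps}),
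\begin{equation}\label{deltab}
\delta=h^2\int\delta_b\,d\nu(b),\qquad
\delta_b(a)=\left\{\begin{array}{ll}\frac14(5f^3-6f^2)&\mbox{for }a<b,\\[3pt]\frac54f^3\,b^6/a^6&\mbox{for }a>b.\end{array}\right.
\end{equation}
The first branch has its minimum $-0.32$ at $f=4/5$. At $a=b$ there is a jump $\frac32f^2(b)$, after which $\delta_b$ decreases to zero. The total variation of $\delta_b$ is therefore $3f^2(b)$ if $f(b)\le4/5$, and $0.64+2.5f^3(b)$ otherwise. In both cases it is at most $3.14f^2(b)$.

For $0.32h^2<1$, take $w=i\sqrt{1+\delta}$ in (\ref{comp}). With (\ref{jensen}), this gives
\begin{equation}\label{B}
d\le\frac12\int|d\ln(1+\delta)|\le2Bf_I^2,\qquad B\equiv\frac{0.785\,h^2}{1-0.32\,h^2}.
\end{equation}
Hence $|\beta_k|\le f_I^2\sinh B$. Using $\int_0^\infty k^2f_I^4dk=\frac\pi{32}m^3a_I^3$, we find
\begin{equation}\label{heavy}
\Xi\le\frac{H_I^3}{64\pi}\,\frac{\sinh^2B}{h^4}.
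\end{equation}
The right-hand side increases with $h$, and is $5.2\times10^{-3}H_I^3$ at $m=1.3H_I$. For smaller masses, (\ref{upper}) gives at most $5.36\times10^{-3}H_I^3$. Thus, {\it for every mass and every non-increasing potential,}
\begin{equation}\label{ceiling}
\Xi\le5.4\times10^{-3}\,H_I^3 .
\end{equation}

A better choice of $w$ gives the optimal constant at large mass. Let $N=\ln a$ and $\Lambda=h^2f_I^2$, and take $h\le1$. The constants implied by the symbol $O$ below do not depend on $k$, $m$ or the potential. From (\ref{deltab}),
\begin{equation}
d\delta=\eta\,dN+dJ,\qquad\eta=h^2\int\eta_b\,d\nu(b),\qquad dJ=\frac32h^2f^2d\nu,
\end{equation}
where $\eta_b=\partial_N\delta_b$ for $a\ne b$. Since $\partial_Nf=2f(1-f)$, for $a<b$ the function $\eta_b$ is a fixed polynomial in $f$, divisible by $f^2$. For $a>b$ it equals $-6f\delta_b$, a product of two monotonic functions. So its maximum modulus, its total variation and $\int|\eta_b|dN$ are all $O(f^2(b))$. By (\ref{jensen}), the same three quantities for $\eta$ are $O(\Lambda)$.

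Now choose
\begin{equation}
w=\varepsilon+i\sqrt{1+\delta},\qquad\varepsilon=\frac\eta4\frac{dN}{d\theta}=\frac{\eta H\sqrt f}{4m}.
\end{equation}
Both $H$ and $f$ are monotonic, so $\varepsilon$ has maximum modulus and total variation $O(h\Lambda)$, and it vanishes at both ends. Direct substitution gives
\begin{equation}
dw-(1+\delta+w^2)d\theta=\frac{i\,dJ}{2\sqrt{1+\delta}}+\left[d\varepsilon-\frac{\varepsilon\eta}4dN-\frac{i\,\delta\,\eta\,dN}{2\sqrt{1+\delta}}\right].
\end{equation}
Since $\delta=O(h^2)$, the bracket contributes $O(h\Lambda)$ to (\ref{comp}). By (\ref{jensen}), the first term contributes at most $\frac34\Lambda(1+O(h^2))$. We conclude that
\begin{equation}\label{sharpheavy}
|\beta_k|\le\frac{3m^2H_I^2a_I^4}{8(k^2+m^2a_I^2)^2}\,\big(1+O(h)\big),\qquad
\Xi\le\frac{9H_I^3}{4096\pi}\,\big(1+O(h)\big).
\end{equation}
If $\nu$ is concentrated at one point, the curve used to derive (\ref{comp}) consists of one jump of length $\frac34\Lambda(1+O(h))$ and two arcs of length $O(h\Lambda)$. By the triangle inequality, both relations in (\ref{sharpheavy}) are then equalities.

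This extremal background is de Sitter space joined directly to kination, as produced by a plateau ending in a cliff. For it, Hashiba and Yokoyama \cite{hy} derived the tail $|\beta_k|\cong3m^2H_I^2a_I^4/(8k^4)$, and observed numerically that the energy density levels off near $10^{-3}H_I^4$ at large mass. Both findings agree with (\ref{sharpheavy}), since $9/(4096\pi)\cong7.0\times10^{-4}$. Our result shows that no other decreasing potential does better in this limit.

\section{The reheating process}

We assume, as in \cite{ha}, that the particles are the only source of radiation and that they decay after their production is complete, when they are non-relativistic. Before the decay, $\rho_\chi=\Xi A/a^3$. Whatever the decay law, energy conservation implies that $a^3(\rho_\chi+\rho_r)$ cannot increase, where $\rho_r$ is the radiation density. The inflaton density is $\rho_\varphi=3M_{pl}^2A^2/a^6$, and so
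\begin{equation}\label{rhor}
\rho_r\le\frac{\Xi A}{a^3}=\frac{\Xi\sqrt{\rho_\varphi}}{\sqrt3M_{pl}} .
\end{equation}
Radiation domination requires $\rho_r\ge\rho_\varphi$, and hence $\rho_r\le\Xi^2/(3M_{pl}^2)$. The temperature at which it begins therefore satisfies
\begin{equation}\label{Tmax}
T_R\le T_{max}\equiv\left(\frac{10}{\pi^2g_*}\right)^{1/4}\sqrt{\frac\Xi{M_{pl}}} .
\end{equation}
Equality holds for a sudden decay at the moment when $\rho_\chi=\rho_\varphi$, so $T_{max}$ is the maximum reheating temperature of \cite{hy,ha}. At that moment $H\sim\Xi/M_{pl}^2$, which is far below $m$ for $m\ll M_{pl}$. This is consistent with our neglect of back-reaction.

Inserting (\ref{upper}) in (\ref{Tmax}) gives the second inequality of (\ref{intro}). For $g_*=106.75$ it reads
\begin{equation}\label{Tm}
T_R\le9.9\times10^6\left(\frac m{10^{12}\,\mbox{GeV}}\right)^{3/2}\mbox{GeV}.
\end{equation}
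By (\ref{twosided}), $T_{max}$ approaches this value when $m\ll H_E$, and it then depends neither on the potential nor on the scale of inflation. As an example, for the double-well background (\ref{dw}) with $m=H_E/10$,
\begin{equation}\label{example}
3.2\ \mbox{TeV}\le T_{max}\le4.2\ \mbox{TeV}.
\end{equation}
This is five orders of magnitude above the value obtained in \cite{he} with heavier particles and early thermalization.

For non-increasing potentials, (\ref{ceiling}) gives, for all masses,
\begin{equation}\label{TH}
T_R\le2.3\times10^{-2}\,\frac{H_I^{3/2}}{M_{pl}^{1/2}} .
\end{equation}
The cliff reaches the coefficient $8.25\times10^{-3}$ at large mass, so (\ref{TH}) is within a factor $2.8$ of the best possible bound.

In (\ref{TH}) one may replace $H_I$ by the Hubble rate $H_*$ at which the pivot scale leaves the Hubble radius, $N_*$ e-folds before inflation ends, even if the potential has no plateau. By (\ref{upper}), only $m\ge1.3H_*$ needs to be considered. Replace the earlier history by de Sitter space with rate $H_*$, and let $\tilde d$ be the distance for the new background, to which Sect.~5 applies. Let $p_*=2m^2a_*^3H_*$ and $D_*=D(p_*/k^3)$. Applying (\ref{main}) to each history, continued linearly after the junction, shows that both initial vacua lie there within $D_*$ of $Z(q,p_*)$. Hence $d\le\tilde d+2D_*$, and
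\begin{equation}
|\beta_k|\le\sinh(\tilde d/2)+e^{\tilde d/2}\sinh D_* ,
\end{equation}
with $\tilde d/2<0.58$ by (\ref{B}). By (\ref{D}), $\int k^2\sinh^2D_*\,dk$ is a finite numerical multiple of $p_*$. Also $p_*\le se^{-2N_*}$, because $aH$ grows during inflation and $a^3H$ never decreases. Minkowski's inequality then shows that the bound on $\sqrt\Xi$ increases by $O(m^{3/2}e^{-N_*})$, which is negligible for $m<M_{pl}$ and $N_*\ge50$.

The limit $r<0.036$ \cite{bk}, with scalar amplitude $2.1\times10^{-9}$, gives $H_*\lesssim4.7\times10^{13}$ GeV. Therefore, for all these masses and potentials,
\begin{equation}\label{absolute}
T_R<5\times10^9\ \mbox{GeV}.
\end{equation}

We end this section with a comparison. The maximum temperature of \cite{ha}, also used in \cite{haro}, is (\ref{Tmax}) evaluated with
\begin{equation}
\Xi_{HA}=\frac{m^{5/2}H_{end}^{1/2}}{2^{1/4}\,4\pi^3}\,e^{-\frac{\pi m}{2\sqrt2H_{end}}},\qquad
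\frac{\Xi_{HA}}{\Xi_0}\cong2.78\sqrt{\frac{H_{end}}m}\;e^{-\frac{\pi m}{2\sqrt2H_{end}}},
\end{equation}
where $H_{end}$ is the Hubble rate at the end of inflation. The ratio exceeds one for all $m\le0.9H_{end}$, and it diverges as $m\to0$. The formula can serve as an order of magnitude near $m\sim H_{end}$, but not for much lighter particles. For instance, for $m=10^{-14}M_{pl}$ and $H_{end}=10^{-6}M_{pl}$ the temperature quoted in \cite{ha} is $5$ MeV, whereas with the same $g_*$ no non-negative potential gives more than $38$ keV. Likewise, the fit $T_{max}\propto mH_I^{1/2}$ of \cite{hy} cannot be extended to arbitrarily small masses.

\section{Evolution after reheating}

Once radiation dominates, the kinetic energy of the inflaton falls off as $a^{-6}$, and the universe joins the standard history in the way described in \cite{he}. For this history to include nucleosynthesis one needs $T_R\gtrsim1$ MeV. With $g_*\ge10.75$, the bound (\ref{intro}) then requires
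\begin{equation}
m\gtrsim1.4\times10^5\ \mbox{GeV}
\end{equation}
for every potential.

Gravitons give a further constraint, which is only as accurate as the estimate of their density. Following \cite{haro}, take $\rho_{GW}\cong10^{-2}H_E^4(a_E/a)^4$, and require $\rho_{GW}/\rho_r\le7\times10^{-2}$ at reheating. Eliminating $a$ by means of (\ref{rhor}) gives
\begin{equation}
\frac{\rho_{GW}}{\rho_r}\gtrsim10^{-2}\,\frac{H_E^{8/3}\rho_r^{1/3}}{\Xi^{4/3}},\qquad\mbox{so that, by (\ref{upper}),}\qquad T_R\lesssim8\times10^{-3}\,\frac{m^3}{H_E^2}.
\end{equation}
For $H_E=10^{-6}M_{pl}$ this excludes masses below about $10^8$ GeV, however long the particles live. The first relation is an equality for a sudden decay. In the example (\ref{example}) it gives $\rho_{GW}/\rho_r\lesssim5\times10^{-4}$, well within the limit.

\section{Conclusions}

A non-negative potential makes the squared scale factor convex in conformal time, and we have shown that this fact alone limits gravitational reheating. In every mode, the number of conformally coupled particles is at most that produced by a single corner in $a^2(\tau)$. The resulting bound $n_\chi\le m^2H/(24\sqrt3\pi^2)$ is optimal. For light particles it is also the actual abundance, with the explicit error (\ref{twosided}), so that their maximum reheating temperature grows as $m^{3/2}$ and is the same for all potentials. For very heavy particles and decreasing potentials, the largest production is that of a plateau ending in a cliff.

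One constant has not been determined. The supremum of $\Xi/H_I^3$ over all masses and all non-increasing potentials lies between $9/(4096\pi)$ and $5.4\times10^{-3}$, which leaves a factor $2.8$ in the absolute ceiling (\ref{absolute}). The bounds concern a free, conformally coupled scalar. Higher temperatures need something outside our assumptions, such as more species, a non-conformal or direct coupling, or an interval where the potential is negative.

\begin{thebibliography}{99}
\bibitem{Spokoiny} B. Spokoiny, Phys. Lett. B {\bf 315}, 40 (1993).
\bibitem{pv} P. J. E. Peebles and A. Vilenkin, Phys. Rev. D {\bf 59}, 063505 (1999).
\bibitem{ford} L. H. Ford, Phys. Rev. D {\bf 35}, 2955 (1987).
\bibitem{kl} E. W. Kolb and A. J. Long, Rev. Mod. Phys. {\bf 96}, 045005 (2024).
\bibitem{ft} D. G. Figueroa and E. H. Tanin, arXiv:1811.04093.
\bibitem{jak} C. Jing, G. Alestas and S. Kuroyanagi, arXiv:2605.00735.
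\bibitem{klsy} R. Kallosh, A. Linde, M. Shmakova and Y. Yamada, arXiv:2608.19781.
\bibitem{he} J. de Haro and E. Elizalde, Gen. Relativ. Gravit. {\bf 48}, 77 (2016), arXiv:1602.03433.
\bibitem{bk} BICEP/Keck Collaboration, Phys. Rev. Lett. {\bf 127}, 151301 (2021).
\bibitem{hyp} J. Haro, W. Yang and S. Pan, JCAP {\bf 01}, 023 (2019), arXiv:1811.07371.
\bibitem{lv} J. Lankinen and I. Vilja, JCAP {\bf 08}, 025 (2017), arXiv:1612.02586.
\bibitem{hy} S. Hashiba and J. Yokoyama, JCAP {\bf 01}, 028 (2019), arXiv:1809.05410.
\bibitem{ha} J. de Haro and L. Arest\'e Sal\'o, Phys. Rev. D {\bf 107}, 063542 (2023), arXiv:2212.01276.
\bibitem{nrr} A. Nikandish, S. Rostam Zadeh and N. Riazi, arXiv:2610.36137.
\bibitem{visser} M. Visser, Phys. Rev. A {\bf 59}, 427 (1999), arXiv:quant-ph/9901030.
\bibitem{ms} M. S. Marinov and E. Strahov, arXiv:quant-ph/0011121.
\bibitem{bv} P. Boonserm and M. Visser, Ann. Phys. {\bf 323}, 2779 (2008).
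\bibitem{dlmf} F. W. J. Olver {\it et al.} (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Sect.~9.11.
\bibitem{mms} S. G. Mamaev, V. M. Mostepanenko and A. A. Starobinsky, Sov. Phys. JETP {\bf 43}, 823 (1976).
\bibitem{haro} J. de Haro, arXiv:2310.02245.
\end{thebibliography}

\end{document}
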